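# A short proof of Γ-convergence for the abelian Yang–Mills–Higgs functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canevari, Dipasquale and Orlandi proved that the magnetic Ginzburg–Landau energy on a Hermitian line bundle, divided by $|\log\varepsilon|$, Γ-converges to $\pi$ times the mass of codimension-two integral cycles dual to the first Chern class. We give a short proof of the full theorem that does not use its Euclidean version. Compactness and the sharp lower bound come from Plancherel's theorem and the inequality $|q|\le q^2$ for winding numbers. The recovery sequence is given by one formula, valid for every integral cycle in the class. No vortex balls, grids or polyhedral approximation are needed.

## 1. Introduction

### The theorem

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge3$. Let $E\to M$ be a Hermitian line bundle with real inner product $\langle\cdot,\cdot\rangle$ and a smooth metric connection $D_0$. In a local unitary frame, $D_0=d-i\gamma$ and the curvature is $F_0=d\gamma$. For $u\in W^{1,2}(M,E)$ and $A\in W^{1,2}(M,T^*M)$, put $D_A=D_0-iA$, $F_A=F_0+dA$, and

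$$G_\varepsilon(u,A)=\int_M \frac12|D_Au|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}+\frac12|F_A|^2,$$

$$j(u,A)=\langle D_Au,iu\rangle,\qquad J(u,A)=\tfrac12\big(dj(u,A)+F_A\big).$$

We write $j(u)=j(u,0)$ and $L=|\log\varepsilon|$, with $\varepsilon$ small.

We identify a distributional $k$-form $\omega$ with the $(n-k)$-current $\psi\mapsto\int\omega\wedge\psi$, so that $\partial=\pm d$. This identification is denoted $\star$ in [CDO]. "Rectifiable" will mean integer-multiplicity rectifiable with finite mass. For such a current $S$, the mass $\mathbb M(S)$ equals the total variation $|S|(M)$.

Fix a smooth section $s_0$ transverse to the zero section, and let $Z$ be its naturally oriented zero set. The integral homology class Poincaré dual to $c_1(E)$ is

$$\mathcal C=\{Z+dR:\ R\text{ a rectifiable }(n-1)\text{-current},\ \mathbb M(dR)<\infty\}.$$

Its elements are rectifiable cycles, by (T4) below.

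**Theorem** (the main theorem of [CDO]).

(i) *Let $\varepsilon\to0$ along a sequence, and suppose $G_\varepsilon(u_\varepsilon,A_\varepsilon)\le CL$. Then there is $S\in\mathcal C$ such that, along a subsequence, $J(u_\varepsilon,A_\varepsilon)\to\pi S$ in $W^{-1,p}$ for all $1\le p<\frac n{n-1}$, and*
$$\pi\,\mathbb M(S)\le\liminf_{\varepsilon\to0} G_\varepsilon(u_\varepsilon,A_\varepsilon)/L.$$

(ii) *For every $S\in\mathcal C$ there are pairs $(u_\varepsilon,A_\varepsilon)$ such that $J(u_\varepsilon,A_\varepsilon)\to\pi S$ in the same spaces, and*
$$\limsup_{\varepsilon\to0} G_\varepsilon(u_\varepsilon,A_\varepsilon)/L\le\pi\,\mathbb M(S).$$

### Previous proofs

For Euclidean domains without a connection, compactness and the lower bound are due to Jerrard and Soner [JS]. The full Γ-convergence theorem in all dimensions is due to Alberti, Baldo and Orlandi [ABO2]. These proofs rest on the vortex-ball estimates of Jerrard [J] and Sandier [Sa], combined with slicing or grids. Alicandro and Ponsiglione [AP] gave short proofs in dimension two. Parise, Pigati and Stern [PPS] treated the self-dual functional on line bundles, which has a different scaling.

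The only proof of the theorem above that I know is that of [CDO]. For (i), it imports the Euclidean theorem and reduces to it through an auxiliary minimisation in $A$ and estimates for the London equation. For (ii), it imports polyhedral approximation on manifolds from [PPS]. It then glues recovery sequences with prescribed boundary values, imported from [ABO2], around the simplices. Approximating the cycle remains the usual route in codimension two. For example, the recent paper [CFP] on a fractional functional uses the smooth approximation theorem of [ABCD].

### What is new

The new contribution is the proof, which uses none of these results. Two direct arguments replace them.

1. **Lower bound (§3.2).** We average the winding number over all centres and radii of circles parallel to a coordinate plane. One Plancherel inequality then gives both compactness and the sharp constant. The estimate is gauge invariant, so the connection does not have to be removed.

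2. **Upper bound (§4).** We multiply a unit section with vorticity $S$ by $e^{t-U}$, where $U$ is a potential of the mass measure $2\pi|S|$. For a planar vortex of degree $\theta>0$ this essentially produces $e^tz^\theta$. Subtracting a random section then splits all multiplicities at once. Two integrations by parts give the sharp energy, with no further regularity of $S$.

Several ingredients are adapted from earlier work. Lemma 1 is a form of the known correspondence between circle-valued maps, BV phases and integral boundaries [GMS, DI, ABO1]. Identifying the homology class through a limiting unit section follows [PPS, CDO]. Lemma 2 is related to the Fefferman–de la Llave decomposition of the Coulomb kernel [FL]. Testing an equation with measure data against bounded functions of the solution is standard [BG]. Averaging over the centre of a projection is the device of [HKL].

## 2. Preliminaries

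Besides basic Sobolev and Fourier theory, we use four classical facts. Our Laplacian is $\Delta=dd^*+d^*d\ge0$.

**(T1) Hodge theory** [T]. Every distributional form satisfies $\omega=dd^*\mathcal G\omega+d^*\mathcal Gd\omega+H\omega$, where $H$ is the harmonic projection. The Green operator $\mathcal G$ preserves smoothness and is bounded $L^p\to W^{2,p}$ and $W^{-1,p}\to W^{1,p}$ for $1<p<\infty$. The harmonic 1-forms with periods in $2\pi\mathbb Z$ form a full lattice in the space of harmonic 1-forms. Each equals $\langle d\Psi,i\Psi\rangle$ for a smooth $\Psi:M\to\mathbb S^1$.

**(T2) Heat semigroup domination** [HSU]. Let $P_s=e^{-s\Delta}$. There is $\kappa\ge0$ such that $|P_s\nu|\le e^{\kappa s}P_s|\nu|$ for every measure $\nu$ with values in 2-forms. This is a consequence of the Weitzenböck formula and Kato's inequality.

**(T3) BV calculus** [AFP, Ch. 3]. A distribution $\varphi$ whose differential is a finite measure is a BV function, and
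$$d\varphi=\nabla\varphi+d^c\varphi+(\varphi^+-\varphi^-)\,\mathbf n\,\mathcal H^{n-1}\llcorner\Sigma.$$
Here $\nabla\varphi\in L^1$, the jump set $\Sigma$ is countably rectifiable with unit conormal $\mathbf n$, and the Cantor part $d^c\varphi$ vanishes on $\mathcal H^{n-1}$-σ-finite sets. The chain rule gives
$$de^{i\varphi}=ie^{i\varphi}(\nabla\varphi+d^c\varphi)+(e^{i\varphi^+}-e^{i\varphi^-})\,\mathbf n\,\mathcal H^{n-1}\llcorner\Sigma.$$
Almost every superlevel set of a BV function has finite perimeter, and $BV\cap L^\infty$ is an algebra.

**(T4) Boundary rectifiability** [F, 4.2.16]. If the boundary of a rectifiable current has finite mass, then it is rectifiable.

### Norms and the Jacobian

For $0<\alpha\le1$, let $\|\cdot\|_{-\alpha}$ be the norm dual to $C^{0,\alpha}$. By Morrey's embedding, convergence in all these norms implies convergence in $W^{-1,p}=(W^{1,p'})^*$ for $1\le p<\frac n{n-1}$. By Arzelà–Ascoli, a weakly\* convergent sequence of measures converges in all these norms. Mollifying the test form at scale $\varepsilon$ gives
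$$\|\omega\|_{-\alpha}\le C\big(\varepsilon^\alpha\|\omega\|_{L^1}+\varepsilon^{\alpha-1}\|\omega\|_{-1}\big).\tag{1}$$

For a pair of finite energy,
$$J(u,A)(X,Y)=\langle iD_{A,X}u,D_{A,Y}u\rangle+\tfrac12(1-|u|^2)F_A(X,Y).$$
To see this, differentiate $j(u,A)=\langle du,iu\rangle-|u|^2(\gamma+A)$ in a local frame. The first term is handled by density. For the second, truncate $|u|^2$ and use dominated convergence, noting that $u\in L^4$ and $|A||u|\in L^2$. In particular,
$$\|J(u,A)\|_{L^1}\le C\,G_\varepsilon(u,A).\tag{2}$$

### Unit sections

A *unit section* is a $u\in W^{1,1}(M,E)$ with $|u|=1$ a.e. Its *vorticity* is $(dj(u)+F_0)/2\pi$.

For example, $u_0=s_0/|s_0|$ is a unit section with vorticity $Z$. Indeed, in a unitary frame, $j(u_0)+\gamma$ is the pull-back by $s_0$ of the angle form on $\mathbb C\setminus\{0\}$, and near $Z$ the real and imaginary parts of $s_0$ are part of a coordinate system.

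**Lemma 1.**

(a) *If the vorticity of a unit section is a finite measure, then it belongs to $\mathcal C$.*

(b) *Let $S\in\mathcal C$, and let $\beta\in L^1$ be a 1-form such that $d\beta-2\pi S$ is smooth. Then there is a unit section $u$ with vorticity $S$ such that $j(u)-\beta$ is smooth.*

*Proof.* Let $\varphi\in BV(M)$. By (T3), $e^{i\varphi}\in W^{1,1}$ if and only if $d^c\varphi=0$ and the jumps lie in $2\pi\mathbb Z$. Equivalently,
$$d\varphi=\nabla\varphi-2\pi R\quad\text{with $R$ a rectifiable $(n-1)$-current.}\tag{3}$$
In that case $u=e^{i\varphi}u_0$ is a unit section with $j(u)=j(u_0)+\nabla\varphi$. Applying $d$ to (3) shows that its vorticity is $Z+dR$.

(a) Write $u=\Phi u_0$ with $\Phi\in W^{1,1}(M,\mathbb S^1)$. It suffices to find $\varphi\in BV$ with $e^{i\varphi}=\Phi$. Choose $c\in(-1,1)$ such that $O=\{\operatorname{Re}\Phi>c\}$ has finite perimeter. Choose smooth functions $\ell_1,\ell_2$ on $\mathbb C$ that are branches of the argument on the arcs $\{\operatorname{Re}z\ge c\}$ and $\{\operatorname{Re}z\le c\}$ of $\mathbb S^1$, respectively. Take $\varphi=1_O\,\ell_1(\Phi)+1_{M\setminus O}\,\ell_2(\Phi)$.

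(b) Write $S=Z+dR$. The measure $\beta-j(u_0)-2\pi R$ has the smooth differential $d\beta-2\pi S+F_0$. By (T1), it equals $d\varphi-\zeta$ with $\zeta$ smooth. Then $\varphi\in BV$ satisfies (3) with $\nabla\varphi=\beta+\zeta-j(u_0)$. Take $u=e^{i\varphi}u_0$. ∎

## 3. Proof of (i)

Pass to a subsequence along which $G_\varepsilon/L$ tends to its lower limit and the energy densities, divided by $L$, converge weakly\* to a measure $\mu$. We will find $S\in\mathcal C$ with $J(u_\varepsilon,A_\varepsilon)\to\pi S$ and $\pi|S|\le\mu$. We usually omit the index $\varepsilon$.

### 3.1. Normalising the modulus

Put
$$w=\frac{u}{\max(|u|,\,1-1/L)},\qquad h=(1-|u|)_+^2,\qquad j=j(w,A),\qquad J=J(w,A).$$
Then $|w|\le1$, and $|w|=1$ wherever $h\le L^{-2}$. Moreover,
$$|j|\le|D_Aw|\le(1-1/L)^{-1}|D_Au|,\qquad 1-|w|^2\le\big|1-|u|^2\big|.\tag{4}$$
Since $\|1-|u|^2\|_{L^2}\le C\varepsilon\sqrt L$ and $\big|d|u|\big|\le|D_Au|$, we have
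$$\|h\|_{L^1}\le C\varepsilon^2L,\qquad \|dh\|_{L^1}\le C\varepsilon L.\tag{5}$$

By (2) and (4), both $J$ and $J(u,A)$ have $L^1$ norm at most $CL$. Also $|j(u,A)-j|\le\big|1-|u|^2\big|\,|j|$, so $\|J(u,A)-J\|_{-1}\le C\varepsilon L$. By (1),
$$\|J(u,A)-J\|_{-\alpha}\le C\varepsilon^\alpha L\to0.$$
It therefore suffices to study $J$.

### 3.2. Averaging over circles

For $x\in\mathbb R^n$, let $B_r(x)$ be the oriented **two-dimensional** disc with centre $x$ and radius $r$, parallel to the $(x_1,x_2)$-plane.

**Lemma 2.** *For every real 1-form $\beta\in L^2(\mathbb R^n)$,*
$$\int_0^\infty\!\!\int_{\mathbb R^n}\Big(\frac1{2\pi}\oint_{\partial B_r(x)}\beta\Big)^2dx\,\frac{dr}{r^3}\le\frac12\int_{\mathbb R^n}(\beta_1^2+\beta_2^2)\,dx.$$

*Proof.* By density, assume $\beta$ is smooth with compact support. Write $\xi'=(\xi_1,\xi_2)$, and let $\mathcal J_0,\mathcal J_1$ be the Bessel functions. Integration over $B_r(x)$ is the Fourier multiplier $2\pi r\mathcal J_1(r|\xi'|)/|\xi'|$. By Stokes' theorem, the Fourier transform of the expression in parentheses has squared modulus
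$$r^2\mathcal J_1(r|\xi'|)^2\,\frac{|\xi_1\hat\beta_2-\xi_2\hat\beta_1|^2}{|\xi'|^2}\le r^2\mathcal J_1(r|\xi'|)^2\big(|\hat\beta_1|^2+|\hat\beta_2|^2\big).$$
Now use Plancherel's theorem and $\int_0^\infty\mathcal J_1(s)^2\,ds/s=\frac12$. The last identity follows from $(\mathcal J_0^2+\mathcal J_1^2)'=-2\mathcal J_1^2/s$. ∎

**Proposition 3.** *Let $\Omega'\Subset\Omega$ be open sets, relatively compact in a chart over which $E$ is trivial. There are functions $K_\varepsilon\in L^1(\Omega')$ such that*
$$\int_{\Omega'}|K_\varepsilon|\,dx\le\frac1{2L}\int_\Omega(j_1^2+j_2^2)\,dx+o(1)\tag{6}$$
*and, for each $\alpha\in(0,1]$, uniformly in $\psi\in C_c^{0,\alpha}(\Omega')$,*
$$\Big|\int(K_\varepsilon-J_{12})\,\psi\,dx\Big|\le o(1)\,\|\psi\|_{C^{0,\alpha}}.\tag{7}$$

*Proof.* Let $r_0=\varepsilon e^{\sqrt L}$, $r_1=e^{-\sqrt L}$ and $\Lambda=\log(r_1/r_0)=L-2\sqrt L$. For small $\varepsilon$, $x\in\Omega'$ and $r_0\le r\le r_1$, define
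$$q_r(x)=\frac1\pi\int_{B_r(x)}J,\qquad K_\varepsilon(x)=\frac1\Lambda\int_{r_0}^{r_1}q_r(x)\,\frac{dr}{r^3}.$$
The quantity $q_r/r^2$ is the mean of $J_{12}$ over the disc. Hence $K_\varepsilon$ is the convolution of $J_{12}$ with a probability measure supported within distance $r_1$ of the origin. This gives (7), because $r_1^\alpha\|J\|_{L^1}\le CLe^{-\alpha\sqrt L}\to0$.

Fix $r$. For almost every $x$, Stokes' formula gives
$$2\pi q_r(x)=\oint_{\partial B_r(x)}j+\int_{B_r(x)}F_A=\oint_{\partial B_r(x)}(j+\gamma+A).\tag{8}$$
All terms are convolutions in $x$, so this follows by mollification. By Fubini's theorem, for almost every $x$ the restrictions of $w$ and $h$ to the circle are in $W^{1,2}$, with the expected tangential derivatives.

If $h\le L^{-2}$ on the circle, then $|w|=1$ and $j+\gamma+A=\langle dw,iw\rangle$ there. In this case $q_r(x)$ is the winding number of $w$. It is an integer, so $|q_r|\le q_r^2$. Otherwise we use $|q_r|\le q_r^2+1$. In both cases,
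$$|q_r(x)|\le q_r(x)^2+L^2\max_{\partial B_r(x)}h\le q_r(x)^2+L^2\int_{\partial B_r(x)}\Big(\frac h{2\pi r}+|dh|\Big)\,d\mathcal H^1.$$
By (5) and $r\ge\varepsilon$, the last term has integral at most $Cr\varepsilon L^3$ over $\Omega'$. Integrating against $dr/r^3$ gives
$$\Lambda\int_{\Omega'}|K_\varepsilon|\,dx\le\int_{r_0}^{r_1}\!\!\int_{\Omega'}q_r^2\,dx\,\frac{dr}{r^3}+CL^3e^{-\sqrt L}.\tag{9}$$

We estimate the double integral using the first equality in (8). Lemma 2 applies to $1_\Omega\,j$. The function $x\mapsto\int_{B_r(x)}F_A$ has $L^2(\Omega')$ norm at most $Cr^2\|F_A\|_{L^2}\le Cr^2\sqrt L$. By the triangle inequality,
$$\Big(\int_{r_0}^{r_1}\!\!\int_{\Omega'}q_r^2\,dx\,\frac{dr}{r^3}\Big)^{1/2}\le\Big(\frac12\int_\Omega(j_1^2+j_2^2)\,dx\Big)^{1/2}+Cr_1\sqrt L.$$
Since $\|j\|_{L^2}^2\le CL$ and $\Lambda/L\to1$, this and (9) prove (6). ∎

**Compactness.** Apply Proposition 3 to every pair of coordinates in finitely many charts, and use a partition of unity. This writes $J$ as a form bounded in $L^1$ plus an error tending to zero in every $\|\cdot\|_{-\alpha}$. Along a subsequence, $J$ therefore converges in all these norms to a finite measure, which we call $\pi S$. In particular, it converges in $W^{-1,p}$ for $1\le p<\frac n{n-1}$.

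### 3.3. The limit belongs to $\mathcal C$

Let $\beta=A+j\in L^2$, so that $d\beta=2J-F_0$. The section $w$ is almost parallel for $D_\beta$. Indeed, $D_\beta w=D_Aw-ijw$ vanishes a.e. on $\{|w|=1\}$ and is bounded by $2|D_Aw|$ elsewhere. By (5), the set $\{|w|<1\}$ has volume at most $C\varepsilon^2L^3$. Hence
$$\|D_\beta w\|_{L^1}\le C\varepsilon L^2,\qquad |w|\to1\ \text{ in }L^1.\tag{10}$$

By (T1), $\beta=d\varphi+d^*\mathcal G(2J-F_0)+H\beta$ with $\varphi\in W^{1,2}$. Choose $\Psi:M\to\mathbb S^1$ such that $\zeta=H\beta-\langle d\Psi,i\Psi\rangle$ is harmonic and bounded independently of $\varepsilon$. The gauge-equivalent pair
$$w'=e^{-i\varphi}\,\overline\Psi\,w,\qquad\beta'=d^*\mathcal G(2J-F_0)+\zeta$$
also satisfies (10).

Fix $1<p<\frac n{n-1}$. Since $J$ converges in $W^{-1,p}$, a subsequence of $\beta'$ converges in $L^p$ to a form $\beta_*$ with $d\beta_*+F_0=2\pi S$. By (10), $w'$ is bounded in $W^{1,1}$. A further subsequence converges a.e. to some $w_*$ with $|w_*|=1$, and (10) gives $D_0w_*=i\beta_*w_*$. Thus $w_*$ is a unit section with $j(w_*)=\beta_*$, and its vorticity is $S$. By Lemma 1(a), $S\in\mathcal C$. In particular, $S$ is a rectifiable cycle.

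### 3.4. The lower bound

Fix a small $\delta>0$. Cover $M$ by finitely many trivialising charts in which the metric is within a factor $1+\delta$ of the Euclidean one. In such a chart, (4), (6) and (7) give
$$\pi\,|S(\partial_1,\partial_2)|(\Omega')\le(1+C\delta)\,\mu(\overline\Omega)\qquad\text{whenever }\Omega'\Subset\Omega,$$
with $C=C(n)$. By regularity of measures, $\pi|S(\partial_1,\partial_2)|\le(1+C\delta)\mu$ on the chart.

The same holds after any rotation of the coordinates. Using a countable dense set of rotations and then letting $\delta\to0$, we find $\pi S=\omega\mu$, where at $\mu$-almost every point $|\omega(X,Y)|\le1$ for all orthonormal $X,Y$. Since $S$ is rectifiable, the 2-covector $\omega$ is decomposable almost everywhere, so $|\omega|\le1$. Therefore $\pi|S|\le\mu$, which proves (i). ∎

## 4. Proof of (ii)

### 4.1. A modulus adapted to the cycle

**Proposition 4.** *Let $S\in\mathcal C$ and $m>2\pi\mathbb M(S)$. There are a unit section $u_S$ with vorticity $S$ and a function $0\le U\in W^{1,1}(M)$ such that the sections $w_t=e^{t-U}u_S$ belong to $W^{1,2}$ and*
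$$\liminf_{t\to\infty}Q(t)\le m,\qquad\text{where }\ Q(t)=\int_Me^{-|w_t|^2}|D_0w_t|^2.$$

*Proof.* **Step 1: two potentials.** Let $\nu=2\pi S$. Choose $\tau>0$ so small that the positive measure $\bar\nu=e^{\kappa\tau}|\nu|$ has mass at most $m$. For $0<\sigma<\tau$, define a smooth 2-form and a smooth function by
$$V_\sigma=\int_\sigma^\tau P_s\nu\,ds,\qquad U_\sigma=\int_\sigma^\tau P_s\bar\nu\,ds.$$
Since $d\nu=0$, we have $dV_\sigma=0$. By (T2) and the heat equation,
$$|V_\sigma|\le U_\sigma,\qquad dd^*V_\sigma=P_\sigma\nu-P_\tau\nu,\qquad\Delta U_\sigma=P_\sigma\bar\nu-P_\tau\bar\nu.\tag{11}$$
In particular, $\|dd^*V_\sigma\|_{L^1}\le2m$.

As $\sigma\to0$, $P_\sigma\nu\to\nu$ weakly\* as measures, hence in $W^{-1,p}$ for $1<p<\frac n{n-1}$. By (T1),
$$V_\sigma=\mathcal G(P_\sigma\nu-P_\tau\nu)+(\tau-\sigma)H\nu$$
converges in $W^{1,p}$ to a form $V$. Likewise $U_\sigma\to U\ge0$ in $W^{1,p}$. The form $dd^*V-2\pi S=-P_\tau\nu$ is smooth. So Lemma 1(b) gives a unit section $u_S$ with vorticity $S$ and $j(u_S)=d^*V+\zeta$, where $\zeta$ is smooth. We have
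$$D_0w_t=b\,w_t,\qquad b=-dU+i\,j(u_S)\in L^1.$$

**Step 2: two integrations by parts.** For $0<\eta<\frac12$ and $s\ge0$, let $f(s)=\eta^2(1+\eta s)^{-1-\eta}$. Then
$$\int_0^\infty f=1,\quad f\le\eta^2,\quad sf\le\eta,\quad s|f'|\le(1+\eta)f,\quad|f'|\le2\eta f.\tag{12}$$
Test the last equation of (11) against $\int_0^{U_\sigma}f$, which takes values in $[0,1]$. This gives
$$\int_Mf(U_\sigma)|dU_\sigma|^2\le m.\tag{13}$$

Next test the middle equation against $f(U_\sigma)V_\sigma$, using
$$d^*\big(f(U_\sigma)V_\sigma\big)=f(U_\sigma)\,d^*V_\sigma-f'(U_\sigma)\,\iota_{\nabla U_\sigma}V_\sigma.$$
Set $X=\big(\int f(U_\sigma)|d^*V_\sigma|^2\big)^{1/2}$. From $|V_\sigma|\le U_\sigma$, (12), (13) and Cauchy–Schwarz,
$$\begin{aligned}X^2&\le\int_M U_\sigma|f'(U_\sigma)|\,|dU_\sigma|\,|d^*V_\sigma|+\int_M U_\sigma f(U_\sigma)\,|dd^*V_\sigma|\\&\le(1+\eta)\sqrt m\,X+2\eta m.\end{aligned}$$
Hence $X\le(1+3\eta)\sqrt m$.

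By Fatou's lemma, this bound and (13) pass to the limit $\sigma\to0$. The smooth term satisfies $\int f(U)|\zeta|^2\le\eta^2\|\zeta\|_{L^2}^2$. Therefore
$$\int_Mf(U)|b|^2\le m+\big((1+3\eta)\sqrt m+\eta\|\zeta\|_{L^2}\big)^2.\tag{14}$$
The right side tends to $2m$ as $\eta\to0$. Since $f(s)\ge\eta^2e^{-2s}$, (14) also shows that $w_t\in W^{1,2}$.

**Step 3: averaging in $t$.** Put $k(s)=e^{2s}\exp(-e^{2s})$. Then $\int_{\mathbb R}k=\frac12$ and $Q(t)=\int_Mk(t-U)|b|^2$. The last inequality in (12) gives $f(t)\le f(U)e^{2\eta|t-U|}$ for $t\ge0$. Hence
$$\int_0^\infty f(t)Q(t)\,dt\le\int_{\mathbb R}e^{2\eta|s|}k(s)\,ds\ \int_Mf(U)|b|^2\le m+o(1)\qquad(\eta\to0).$$
Here $Q\ge0$ does not depend on $\eta$, and $f$ is a probability density whose mass on any bounded interval tends to zero. It follows that $\liminf_{t\to\infty}Q(t)\le m$. ∎

### 4.2. A random shift

Using local unitary frames and cut-off functions, choose smooth sections $s_1,\dots,s_N$ with $\sum_l|s_l|^2=1$. Let $y_1,\dots,y_N$ be independent complex random variables with density $\rho(z)=e^{-|z|^2}/\pi$. Define
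$$a=\sum_ly_ls_l,\qquad v=w_t-a,\qquad u_\varepsilon=\frac{v}{\max(|v|,\varepsilon)}\in W^{1,2}(M,E),\qquad A_\varepsilon=0.$$

Fix a point $x$ and identify $E_x$ isometrically with $\mathbb C$. Then $a(x)$ is the coordinate of $y\in\mathbb C^N$ along a unit vector. By unitary invariance, it has density $\rho$ and is independent of the orthogonal coordinates. Since $|D_0a|\le C|y|$,
$$\mathbb E\big(|D_0a(x)|^2\ \big|\ a(x)=z\big)\le C(1+|z|^2),\qquad\mathbb P\big(|v(x)|<\varepsilon\big)\le\varepsilon^2.\tag{15}$$
The constants $C$ and $O(1)$ below are independent of $x$, $t$ and $\varepsilon$.

**The energy.** By (15), the potential term of $G_\varepsilon(u_\varepsilon,0)$ has expectation at most $\operatorname{vol}(M)/4$. The curvature term is constant.

Let $\Pi_z$ be the differential of $z\mapsto z/\max(|z|,\varepsilon)$, so that
$$D_0u_\varepsilon=\Pi_vD_0w_t-\Pi_vD_0a.$$
We have $\|\Pi_z\|\le1/\max(|z|,\varepsilon)$. For $r=|z|>\varepsilon$, the map $\Pi_z$ is $1/r$ times the orthogonal projection onto $\mathbb R\,iz$. So for a fixed $\xi\in T^*_xM\otimes\mathbb C$, the mean of $|\Pi_z\xi|^2$ over $|z|=r$ is $|\xi|^2/(2r^2)$.

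The density of $v(x)$ is $z\mapsto\rho(w_t(x)-z)$. It is bounded, integrable, and equal to $\rho(w_t(x))+O(|z|)$. Integrating separately over $|z|<\varepsilon$, $\varepsilon<|z|<1$ and $|z|>1$ gives
$$\mathbb E\,|\Pi_vD_0w_t|^2=\big(Le^{-|w_t|^2}+O(1)\big)\,|D_0w_t|^2.$$
By (15), the same computation with $(1+|z|^2)\rho(z)$ in place of $\rho(z)$ gives
$$\mathbb E\,|\Pi_vD_0a|^2\le CL\,(1+|w_t|^2)e^{-|w_t|^2}+C.$$
Integrating over $M$ and using the triangle inequality in $L^2$, we obtain
$$\limsup_{\varepsilon\to0}\frac{\mathbb E\,G_\varepsilon(u_\varepsilon,0)}L\le\frac12\Big[Q(t)^{1/2}+C\Big(\int_M(1+|w_t|^2)e^{-|w_t|^2}\Big)^{1/2}\Big]^2.\tag{16}$$

**The Jacobian.** Since $D_0v=bv+(ba-D_0a)$ and $\operatorname{Im}b=j(u_S)$, wherever $v\ne0$ we have
$$j(u_\varepsilon)=|u_\varepsilon|^2\Big(j(u_S)+\operatorname{Im}\frac{ba-D_0a}{v}\Big).$$
By (15), it follows that
$$\mathbb E\,|j(u_\varepsilon)-j(u_S)|\le\varepsilon^2|b|+C(1+|b|)\int_{\mathbb C}\frac{(1+|z|)\rho(z)}{|w_t-z|}\,dz.$$
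The last integral is at most $C/(1+|w_t|)$, because $1/|z|$ is locally integrable and $\rho$ decays rapidly. Hence
$$\limsup_{\varepsilon\to0}\mathbb E\,\|j(u_\varepsilon)-j(u_S)\|_{L^1}\le C\int_M\frac{1+|b|}{1+|w_t|}.\tag{17}$$

**Conclusion.** As $t\to\infty$, $|w_t|=e^{t-U}\to\infty$ almost everywhere. By dominated convergence, the integrals displayed in (16) and (17) tend to zero.

Given $\delta>0$, apply Proposition 4 with $m=2\pi\mathbb M(S)+\delta$. For a suitable large $t$ and all sufficiently small $\varepsilon$, (16) and (17) give
$$\mathbb E\Big[\frac{G_\varepsilon(u_\varepsilon,0)}L+\frac1\delta\|j(u_\varepsilon)-j(u_S)\|_{L^1}\Big]\le\pi\mathbb M(S)+\delta.$$
For each such $\varepsilon$, choose $y$ for which the bracket is at most its expectation. Since $J(u_\varepsilon,0)-\pi S=\frac12d\big(j(u_\varepsilon)-j(u_S)\big)$, we get
$$\frac{G_\varepsilon(u_\varepsilon,0)}L\le\pi\mathbb M(S)+\delta,\qquad\|J(u_\varepsilon,0)-\pi S\|_{-1}\le C\delta\big(\pi\mathbb M(S)+\delta\big).$$
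Let $\delta\to0$ sufficiently slowly as $\varepsilon\to0$. This gives the required energy bound and convergence in $\|\cdot\|_{-1}$. The compactness proved in (i) upgrades the convergence to $W^{-1,p}$ for all $1\le p<\frac n{n-1}$. This proves (ii). ∎

## 5. The companion results

The other two results stated in the introduction of [CDO] follow at once.

First, our recovery sequence has $A_\varepsilon=0$. So the theorem also holds for the functional with the connection fixed at $D_0$.

Second, let $(u_\varepsilon,A_\varepsilon)$ minimise $G_\varepsilon$. By (ii), part (i) applies and $\mu(M)\le\pi\inf_{\mathcal C}\mathbb M$. Section 3.4 gives $\pi|S|\le\mu$. Hence $S$ minimises mass in $\mathcal C$ and $\mu=\pi|S|$. Varying $A$ gives $d^*F_{A_\varepsilon}=j(u_\varepsilon,A_\varepsilon)$, so $(\Delta+1)F_{A_\varepsilon}=2J(u_\varepsilon,A_\varepsilon)$. Like $\mathcal G$, the operator $(\Delta+1)^{-1}$ is bounded from $W^{-1,p}$ to $W^{1,p}$ for $1<p<\infty$. Along the subsequence, the curvatures therefore converge in $W^{1,p}$, for $p<\frac n{n-1}$, to the solution of the London equation $(\Delta+1)F_*=2\pi S$.

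## References

[ABO1] G. Alberti, S. Baldo, G. Orlandi, *Functions with prescribed singularities*, J. Eur. Math. Soc. 5 (2003), 275–311.

[ABO2] G. Alberti, S. Baldo, G. Orlandi, *Variational convergence for functionals of Ginzburg–Landau type*, Indiana Univ. Math. J. 54 (2005), 1411–1472.

[AP] R. Alicandro, M. Ponsiglione, *Ginzburg–Landau functionals and renormalized energy: a revised Γ-convergence approach*, J. Funct. Anal. 266 (2014), 4890–4907.

[ABCD] F. Almgren, W. Browder, G. Caldini, C. De Lellis, *Optimal smooth approximation of integral cycles*, arXiv:2411.17678.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

[BG] L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989), 149–169.

[CDO] G. Canevari, F. L. Dipasquale, G. Orlandi, *The Yang–Mills–Higgs functional on complex line bundles: Γ-convergence and the London equation*, arXiv:2206.03327.

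[CFP] M. Caselli, M. Freguglia, N. Picenni, *Another look at a notion of fractional mass in codimension two*, arXiv:2607.00810.

[DI] J. Dávila, R. Ignat, *Lifting of BV functions with values in $S^1$*, C. R. Math. Acad. Sci. Paris 337 (2003), 159–164.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FL] C. Fefferman, R. de la Llave, *Relativistic stability of matter I*, Rev. Mat. Iberoamericana 2 (1986), 119–213.

[GMS] M. Giaquinta, G. Modica, J. Souček, *Cartesian Currents in the Calculus of Variations II*, Springer, 1998.

[HKL] R. Hardt, D. Kinderlehrer, F.-H. Lin, *Existence and partial regularity of static liquid crystal configurations*, Comm. Math. Phys. 105 (1986), 547–570.

[HSU] H. Hess, R. Schrader, D. A. Uhlenbrock, *Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds*, J. Differential Geom. 15 (1980), 27–37.

[J] R. L. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999), 721–746.

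[JS] R. L. Jerrard, H. M. Soner, *The Jacobian and the Ginzburg–Landau energy*, Calc. Var. Partial Differential Equations 14 (2002), 151–191.

[PPS] D. Parise, A. Pigati, D. Stern, *Convergence of the self-dual U(1)-Yang–Mills–Higgs energies to the $(n-2)$-area functional*, Comm. Pure Appl. Math. 77 (2024), 670–730.

[Sa] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998), 379–403.

[T] M. E. Taylor, *Partial Differential Equations*, vol. I, Ch. 5, and vol. III, Ch. 13, Springer, 1996.
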